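\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\An}{\mathcal{A}^{(n)}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\BPn}[1]{BP\langle #1\rangle}
\newcommand{\spa}[2]{\underline{#1}_{\,#2}}
\newcommand{\qed}{\hfill$\square$}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Johnson--Wilson subalgebras of group cohomology\\
without generalised characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hunton and Schuster described the variety of the subalgebra $\Ch_{E(n)}(G)$ of
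the mod $p$ cohomology of a finite group as a colimit over elementary abelian
subgroups, and asked for a proof independent of Hopkins--Kuhn--Ravenel
character theory. We give a short one. It works with $E(n)$ itself, and uses
transfers of Euler classes together with the non-nilpotence of one class in
the homology of an infinite loop space. The same argument gives their extension
of Yagita's theorem on the Thom map.
\end{abstract}

\section{Introduction}

Our purpose is to give a direct proof of the theorem of Hunton and Schuster
\cite[Theorem 5.7]{HS} on the subalgebras of group cohomology defined by the
Johnson--Wilson theories $E(n)$. Let $\spa{E}{r}$ denote the spaces in the
$\Omega$-spectrum of a spectrum $E$. For a space $X$, the subalgebra
$\Ch_E(X)$ of $H^*(X;\F)$ is generated by the classes $y^*(c)$, where
$y\colon X\to\spa{E}{2r}$ is any map and $c\in H^*(\spa{E}{2r};\F)$ is
homogeneous. For a finite group $G$ one writes $\Ch_E(G)$ for $\Ch_E(BG)$. The
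theorem asserts that
$$\var(\Ch_{E(n)}(G))\cong\colim_{V\in\An(G)}\var(H^*(V))\,.$$
Here $\An(G)$ is the category, introduced by Green and Leary \cite{GL}, of
elementary abelian $p$-subgroups of $G$ and those injections which are
conjugations on each subgroup of rank at most $n$.

The original proof goes through the completed theory $\widehat{E(n)}$, for
which the result is due to Green, Hunton and Schuster \cite{GHS}. They combine
the main theorem of \cite{GL}, the generalised character theory of \cite{HKR},
and a theorem that mod $p$ cohomology distinguishes all maps from $BV$ to the
spaces of $\widehat{E(n)}$. The last is the hardest step, and rests on the
Baker--W\"urgler tower and the Hopf ring for Morava $K$-theory. In \cite{HS}
the subalgebras for $E(n)$ and $\widehat{E(n)}$ are then shown to agree, using
Hunton's work on the homology of completed $\Omega$-spectra, and a direct
argument avoiding \cite{HKR} is asked for. Powell \cite{Powell} later recast and
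extended these results by means of Henn--Lannes--Schwartz theory. His account
keeps both the characters and the injectivity theorem, and for $E(n)$ it
quotes \cite{GHS} and \cite{HS}.

None of this machinery is needed. To tell apart two non-conjugate homomorphisms
from a group $U$ of rank at most $n$ to $G$, it is enough for mod $p$
cohomology to detect the non-zero integer multiples of \emph{one} class
$e\in E(n)^*(BU)$, a product of Euler classes. This reduction uses only the
double coset formula and Dedekind's proof of the independence of characters.
The degree of $e$ is small enough for Wilson's classical results
\cite{Wilson1,Wilson2} to apply, and the detection follows from them in a few
lines. Our other inputs are finite generation of group cohomology, Quillen's
theorem that the elementary abelian subgroups cover its variety, and a lemma of
Serre on polynomial ideals.

Section~\ref{euler} shows that morphisms of $\An(G)$ respect the subalgebra,
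Section~\ref{separate} contains the separation argument, and
Section~\ref{main} deduces the theorem. In Section~\ref{further} we obtain two
other results of \cite{HS}, the extension of Yagita's theorem \cite{Yagita}
and the chromatic filtration, the latter for all complexes of finite type. We
do not discuss the part of \cite{HS} concerning $QS^0$.

Several ideas are borrowed. The two halves of the proof correspond to those in
\cite{GHS}, and the observation that detection matters only in rank at most $n$
appears in \cite[\S4]{Powell}. Non-nilpotence of a class in $H_2(\spa{E}{2})$
is used in \cite[Proposition 2.8]{GHS} to produce ordinary Chern classes; we use
its analogue in higher degree. Section~\ref{euler} adapts standard calculations
for abelian groups (compare \cite{Landweber,HKR}). Transferring multiples of
Euler classes, and spreading out a generic point by Steenrod operations, are
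familiar devices in the theory of varieties for groups
\cite{Quillen,Carlson,GL}.

\bigskip\noindent
{\bf Notation conventions} We fix a prime $p$, a finite group $G$ and an
algebraically closed field $k$ of characteristic $p$. Ordinary (co)homology has
coefficients in $\F$ unless others are shown. The variety $\var(R)$ is the set
of algebra maps $R\to k$ with the Zariski topology; it is unchanged on
replacing a graded algebra $R$ by its even part. In
Sections~\ref{euler}--\ref{main},
$$E=E(n)\ \text{ with }1\le n<\infty,\qquad\text{or}\qquad E=MU\ \text{ with }n=\infty\,.$$
Recall that $E(n)^*=\Z_{(p)}[v_1,\dots,v_n,v_n^{-1}]$. Elements of
$E$-cohomology are taken to be homogeneous, and power series rings are graded.

The letters $U,V,W,A$ denote elementary abelian $p$-groups, possibly trivial,
and $V^*=\Hom(V,\Z/p)$. Homomorphisms $\alpha,\beta\colon V\to G$ are
\emph{$n$-conjugate} if their restrictions to each subgroup of rank at most $n$
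are conjugate in $G$. Thus a morphism of $\An(G)$ is an injection
$V\to W\subset G$ which is $n$-conjugate to the inclusion of $V$. The quotient
of $H^*(V)$ by its nilradical is the symmetric algebra on $V^*$, so
$\var(H^*(V))=\Hom(V^*,k)$. A point of this variety is \emph{generic} if it is
injective on $V^*$. Generic points exist because $k$ is infinite.

\section{Euler classes of elementary abelian groups}\label{euler}

A character $\chi\in V^*$ defines a line bundle on $BV$, with Euler class
$x_\chi\in E^2(BV)$. These classes add according to the formal group law of
$E$, and in particular $[p](x_\chi)=0$. Call a class in $E^*(BV)$
\emph{essential} if it is divisible by $x_\chi$ for every $\chi\ne0$. An
essential class pulls back to zero along any homomorphism which is not onto
$V$, since some non-zero character vanishes on the image.

\begin{lem}\label{divide}
Let $f\in E^*(BV)$ be essential, and let $w$ be a product of $N$ factors of the
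form $x_\chi-x_\psi$ with $\chi\ne\psi$. Then $p^Nf$ is a multiple of $wf$.
\end{lem}

\begin{proof}
Put $\theta=\chi-\psi$ and write $[p](x)=x(p+xg(x))$. As $x_\theta$ divides
$f$, we have $(p+x_\theta g(x_\theta))f=0$, so $pf$ is a multiple of
$x_\theta f$. The formal difference $x_\theta=x_\chi-_Fx_\psi$ is a multiple of
$x_\chi-x_\psi$. This proves the case $N=1$, and the general case follows by
iteration.
\end{proof}

In the next two lemmas $E=E(n)$. Put $v_0=p$ and $I_j=(v_0,\dots,v_{j-1})$, and
recall that for $0\le j\le n$
\begin{equation}\label{pseries}
[p](x)\equiv v_jx^{p^j}+\text{higher terms}\pmod{I_j}\,.
\end{equation}

\begin{lem}\label{flat}
The ring $E(n)^*(BV)$ has no $p$-torsion. Any class which vanishes on all
proper subgroups of $V$ is essential.
\end{lem}

\begin{proof}
We show by induction on the rank that $v_j$ acts injectively on $E^*(BV)/I_j$
for $0\le j\le n$. This is clear in rank zero. Let $V=W\times\Z/p$, put
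$M=E^*(BW)$, and let $N_j=(M/I_j)[[x]]$. By (\ref{pseries}) and the inductive
hypothesis, $[p](x)$ acts injectively on $N_j$ for $j\le n$, while $N_{n+1}=0$.
The Gysin sequence of the circle bundle $BV\to BW\times\CP$ therefore gives
\begin{equation}\label{gysin}
E^*(BV)=M[[x]]/([p](x))\,.
\end{equation}
Let $[p](x)$ act on the exact sequence
$0\to N_j\xrightarrow{v_j}N_j\to N_{j+1}\to0$. The snake lemma shows that $v_j$
is injective on $N_j/([p](x))=E^*(BV)/I_j$, completing the induction. The case
$j=0$ is the first assertion.

Any $\chi\ne0$ is the second projection of such a decomposition of $V$. Then
$x=x_\chi$, and (\ref{gysin}) shows that $x_\chi$ generates the kernel of
restriction to $\ker\chi$. This gives the second assertion.
\end{proof}

\begin{lem}\label{vandermonde}
Let $q=p^n$ and let $\chi_0,\dots,\chi_q\in V^*$. Then
$\Delta=\prod_{i<j}(x_{\chi_j}-x_{\chi_i})$ is zero in $E(n)^*(BV)$.
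\end{lem}

\begin{proof}
In $E^*[[t,y_0,\dots,y_q]]$, divide $[p](t)$ successively by
$t-y_0,\dots,t-y_q$ to obtain
$$[p](t)=g(t,y)\prod_{j=0}^q(t-y_j)+\sum_{i=0}^q\rho_i(y)\,t^i\,.$$
The constant term of $\rho_i$ is the coefficient of $t^i$ in $[p](t)$. By
(\ref{pseries}) these constant terms generate the unit ideal of $E^*$, so the
$\rho_i$ generate the unit ideal of $E^*[[y_0,\dots,y_q]]$. Now substitute
$x_{\chi_j}$ for each $y_j$. Setting $t=x_{\chi_j}$ gives
$\sum_i\rho_i\,x_{\chi_j}^i=0$ for $0\le j\le q$. This linear system has the
Vandermonde determinant $\Delta$. Hence $\Delta\rho_i=0$ for all $i$, and
$\Delta=0$.
\end{proof}

\begin{prop}\label{agree}
If $\alpha,\beta\colon V\to G$ are $n$-conjugate, then $\alpha^*=\beta^*$ on
$E^*(BG)$, and hence on $\Ch_E(G)$.
\end{prop}

\begin{proof}
We use induction on the rank of $V$. If it is at most $n$, then $B\alpha$ and
$B\beta$ are homotopic; this covers the case $E=MU$. Otherwise, let
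$y\in E^*(BG)$. The class $f=\alpha^*y-\beta^*y$ vanishes on proper subgroups
by induction, so it is essential by Lemma~\ref{flat}. Choose $p^n+1$ distinct
characters of $V$. By Lemmas~\ref{divide} and~\ref{vandermonde}, some $p^Nf$ is
a multiple of $\Delta f=0$. Thus $f=0$ by Lemma~\ref{flat}.

For $y\in E^{2r}(BG)$, this says that the maps $y\circ B\alpha$ and
$y\circ B\beta$ to $\spa{E}{2r}$ are homotopic. So $\alpha^*$ and $\beta^*$
agree on the generators of $\Ch_E(G)$.
\end{proof}

\section{Separating homomorphisms}\label{separate}

We need the following classical facts about the spaces representing cobordism.
Homology is a ring under the Pontryagin product, and $|v_n|=2(p^n-1)$.

\begin{thm}[Wilson, Ravenel--Wilson]\label{wilson}
\leavevmode
\begin{itemize}
\item[\rm(a)] The base point component of $\spa{BP}{2r}$ has $p$-local homology
a polynomial ring on generators of even degree. The same holds integrally for
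$\spa{MU}{2r}$ {\rm\cite{Wilson1}, \cite[\S4]{RW}}.
\item[\rm(b)] For $0<d<1+p+\dots+p^n$, the space $\spa{\BPn{n}}{2d}$ is a
factor of $\spa{BP}{2d}$ as an H-space {\rm\cite[\S5]{Wilson2}}.
\item[\rm(c)] For $s\le0$ there is a splitting
$\spa{\BPn{n}}{2s}\simeq\spa{\BPn{n-1}}{2s}\times\spa{\BPn{n}}{2s+|v_n|}$, in
which multiplication by $v_n$ is the inclusion of the second factor
{\rm\cite[Corollary 5.5]{Wilson2}}.
\end{itemize}
\end{thm}

For $d\ge1$, let $\sigma_d\in H_{2d}(\spa{E}{2d})$ be the Hurewicz image of the
unit $S^{2d}\to\spa{E}{2d}$.

\begin{lem}\label{nonnil}
If $d\le1+p+\dots+p^{n-1}$, then $\sigma_d$ is not nilpotent. For $E=MU$ this
holds for all $d$.
\end{lem}

\begin{proof}
In the homology of $\spa{MU}{2d}$ or $\spa{\BPn{n}}{2d}$ the class of the unit
is non-zero, by the Hurewicz theorem. Both homology rings are domains, by (a)
and (b). This settles the case of $MU$. The space $\spa{E(n)}{2d}$ is the
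telescope of
$$\spa{\BPn{n}}{2d}\xrightarrow{v_n}\spa{\BPn{n}}{2d-|v_n|}
\xrightarrow{v_n}\spa{\BPn{n}}{2d-2|v_n|}\longrightarrow\cdots\,.$$
Since $2d\le|v_n|$, each of these maps is split injective by (c). So
$H_*(\spa{\BPn{n}}{2d})$ is a subring of $H_*(\spa{E(n)}{2d})$.
\end{proof}

Now let $U$ have rank $r$, where $1\le r\le n$, and fix a generic point $\xi$ of
$\var(H^*(U))$. There are $d=1+p+\dots+p^{r-1}$ lines in $U^*$. Choose
generators $\chi_1,\dots,\chi_d$ for them, and put
$$e=x_{\chi_1}\cdots x_{\chi_d}\in E^{2d}(BU)\,.$$
This class is essential, since $x_{a\chi}=[a](x_\chi)$ is a multiple of
$x_\chi$.

\begin{lem}\label{ideal}
There is a graded ideal $K$ of $E^{\rm even}(BU)$ with the following
properties.
\begin{itemize}
\item[\rm(i)] Maps $f,g\colon BU\to\spa{E}{2s}$ satisfy $f-g\in K$ if and only
if $\xi f^*=\xi g^*$ on homogeneous elements of $H^*(\spa{E}{2s})$.
\item[\rm(ii)] For no integer $m>0$ does $me$ lie in $K$.
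\end{itemize}
\end{lem}

\begin{proof}
The restriction of $\xi$ to $H^i(U)$ is an element of $H_i(BU;k)$. We may thus
regard $\xi$ as an element of $\prod_iH_i(BU;k)$, and define
$$h(f)=f_*\xi\in\prod_iH_i(\spa{E}{2s};k)\,.$$
The condition $\xi f^*=\xi g^*$ says that $h(f)=h(g)$. Because $\xi$ is
multiplicative, the diagonal of $BU$ sends it to $\xi\otimes\xi$. Consequently
$$h(f+g)=h(f)*h(g)\qquad\text{and}\qquad h(fg)=h(f)\circ h(g)\,,$$
where the Pontryagin product $*$ and the product $\circ$ are induced by the
maps representing addition and multiplication in $E$-cohomology. In each degree
$h$ is therefore a homomorphism to the group of units for $*$. Let $K$ be its
kernel, so that (i) holds. If $f\in K$ then
$h(fg)=h(0)\circ h(g)=h(0)$, so $K$ is an ideal.

The map $e$ factors as $BU\to(\CP)^{\wedge d}\to\spa{E}{2d}$. The middle space
has a single bottom cell $S^{2d}$, on which the second map is the unit. The
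cohomology class dual to this cell pulls back to the product of the mod $p$
Chern classes $c_1(\chi_i)$. Hence
$$h(e)=1+\lambda\sigma_d+\text{terms of higher degree},\qquad
\lambda=\prod_i\xi(c_1(\chi_i))\,,$$
and $\lambda\ne0$ because $\xi$ is generic. If $m=p^al$ with $l$ prime to $p$,
then
$$h(me)=h(e)^m=1+l\,\lambda^{p^a}\sigma_d^{\,p^a}+\text{terms of higher degree}.$$
By Lemma~\ref{nonnil} this is not $1$.
\end{proof}

\begin{prop}\label{separation}
With $U$ and $\xi$ as above, let $\alpha,\beta\colon U\to G$ be homomorphisms,
with $\alpha$ injective. If $\xi\alpha^*=\xi\beta^*$ on $\Ch_E(G)$, then
$\alpha$ and $\beta$ are conjugate.
\end{prop}

\begin{proof}
By Lemma~\ref{ideal}(i), $\alpha^*y-\beta^*y\in K$ for every
$y\in E^{\rm even}(BG)$. We apply this to $y=\Tr z$, the transfer along
$B\alpha$ of a multiple $z\in E^{\rm even}(BU)$ of $e$.

Let $U$ act on $G/\alpha(U)$ through $\beta$. The double coset formula expresses
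$\beta^*\Tr z$ as a sum over the orbits. If the coset $g\alpha(U)$ has
stabiliser $U_g$, its orbit contributes $\Tr_{U_g}^U(\gamma_g^*z)$, where
$\gamma_g\colon U_g\to U$ is defined by $\alpha\gamma_g(u)=g^{-1}\beta(u)g$. As
$z$ is essential, this term vanishes unless $\gamma_g$ is onto. In that case
$U_g=U$ and $\gamma_g$ is an automorphism. Therefore
$$\beta^*\Tr z=\sum_{\gamma\in\Aut(U)}m_\gamma(\beta)\,\gamma^*z\,,$$
where $m_\gamma(\beta)$ counts the cosets $g\alpha(U)$ with
$g^{-1}\beta g=\alpha\gamma$. The same formula holds with $\alpha$ in place of
$\beta$, and $m_1(\alpha)>0$.

Suppose that $\alpha$ and $\beta$ are not conjugate, so that $m_1(\beta)=0$.
Subtracting the two formulae gives a relation
\begin{equation}\label{relation}
\sum_{\delta\in\Aut(U)}b_\delta\,\delta^*z\in K
\qquad\text{for all multiples $z$ of $e$},
\end{equation}
in which $b_1$ is the positive integer $m=m_1(\alpha)$. We eliminate the other
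terms one at a time. Given $\gamma\ne1$, choose $\chi\in U^*$ with
$\chi\gamma\ne\chi$. Apply (\ref{relation}) to $x_\chi z$, and subtract
$x_{\chi\gamma}$ times (\ref{relation}) for $z$. The result is a relation of the
same form, with $b_\delta$ replaced by
$b_\delta(x_{\chi\delta}-x_{\chi\gamma})$, so the term $\delta=\gamma$ has
disappeared. After doing this for every $\gamma\ne1$ and putting $z=e$, we
obtain $mwe\in K$, where $w$ is a product of factors $x_\chi-x_{\chi\gamma}$
with $\chi\ne\chi\gamma$. By Lemma~\ref{divide}, $mp^Ne\in K$ for some $N$.
This contradicts Lemma~\ref{ideal}(ii).
\end{proof}

\section{Subalgebras defined by $E(n)$}\label{main}

It remains to pass from homomorphisms to points of varieties. We use two
standard results.
\begin{itemize}
\item[(S)] A non-zero homogeneous ideal of $\F[t_1,\dots,t_r]$ which is stable
under the substitution $t_i\mapsto t_i+t_i^p$ contains a product of non-zero
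linear forms (Serre \cite[\S2]{Serre}).
\item[(Q)] The algebra $H^*(G)$ is finitely generated, and $H^*(V)$ is a finite
module over it for each $V\subset G$ (Evens \cite{Evens}). Every point of
$\var(H^*(G))$ is the image of a point of $\var(H^*(V))$ for some elementary
abelian $V\subset G$ (Quillen \cite{Quillen}).
\end{itemize}

\begin{prop}\label{generic}
Let $\alpha,\beta\colon A\to G$ be homomorphisms and let $\zeta$ be a generic
point of $\var(H^*(A))$. If $\zeta\alpha^*=\zeta\beta^*$ on $\Ch_E(G)$, then
$\alpha$ and $\beta$ are $n$-conjugate and have the same kernel.
\end{prop}

\begin{proof}
In the polynomial ring $H^*(A)/\text{nilradical}$, let $J$ be the ideal
generated by the classes $(\alpha^*-\beta^*)y^*(c)$, with $y^*(c)$ running over
the generators of $\Ch_E(G)$. This ideal is homogeneous. It is stable under the
total Steenrod power (the total square if $p=2$), which acts by the
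substitution in (S). It vanishes at $\zeta$, whereas no non-zero linear form
does. So $J=0$, and $\alpha^*$ and $\beta^*$ agree on $\Ch_E(G)$ modulo
nilpotents.

They therefore agree after restricting to a subgroup $U$ and evaluating at a
generic point for $U$. By Proposition~\ref{separation}, $\alpha|_U$ and
$\beta|_U$ are conjugate whenever $U$ has rank at most $n$ and one of them is
injective. Taking $U$ of order $p$ shows that $\ker\alpha=\ker\beta$. Finally,
any $U$ of rank at most $n$ is the product of a subgroup of this common kernel
and a subgroup on which $\alpha$ is injective. An element of $G$ conjugating
$\alpha$ to $\beta$ on the second factor does so on $U$.
\end{proof}

\begin{thm}\label{theorem}
Let $G$ be a finite group, and let $E=E(n)$ with $n\ge1$, or $E=MU$ with
$n=\infty$. Then $H^*(G)$ is a finite module over $\Ch_E(G)$, and restriction
induces a homeomorphism
$$\colim_{V\in\An(G)}\var(H^*(V))\ \cong\ \var(\Ch_E(G))\,.$$
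\end{thm}

\begin{proof}
Write $C=\Ch_E(G)$. By Proposition~\ref{agree}, the map
$$\pi\colon\coprod_{V\subset G}\var(H^*(V))\longrightarrow\var(C)$$
factors through the colimit. We show that the induced map is injective and that
$\pi$ is a closed surjection, which proves that the induced map is a
homeomorphism.

Suppose that $\xi\colon V^*\to k$ and $\eta\colon W^*\to k$ have the same image
under $\pi$. Let $A$ be the dual of the finite subgroup $\xi(V^*)+\eta(W^*)$ of
$k$, so that the inclusion $\zeta\colon A^*\to k$ is a generic point. The duals
of $\xi$ and $\eta$ are homomorphisms $\alpha\colon A\to V\subset G$ and
$\beta\colon A\to W\subset G$ which carry $\zeta$ to $\xi$ and $\eta$. By
Proposition~\ref{generic} they are $n$-conjugate and have the same kernel. Thus
$\beta=\varphi\alpha$ for an injection $\varphi\colon\alpha(A)\to W$. Every
subgroup of $\alpha(A)$ is the image of a subgroup of $A$ of the same rank, so
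$\varphi$ is a morphism of $\An(G)$. The image of $\zeta$ in
$\var(H^*(\alpha(A)))$ is sent to $\xi$ by the inclusion and to $\eta$ by
$\varphi$. Hence $\xi$ and $\eta$ are identified in the colimit.

Take $W$ to be trivial in this argument. Then $\alpha$ is trivial, so $\xi=0$.
By (Q), the origin is therefore the only point of $\var(H^*(G))$ at which all
elements of $C$ of positive degree vanish. By the Nullstellensatz, the quotient
of $H^*(G)$ by the ideal these elements generate is finite dimensional.
Homogeneous lifts of a basis generate $H^*(G)$ as a $C$-module, by induction on
degree. The inclusion $C\subset H^*(G)$ is thus a finite extension, and so it
induces a closed surjection of varieties. By (Q), so is the map
$\coprod_V\var(H^*(V))\to\var(H^*(G))$. Their composite is $\pi$.
\end{proof}

\section{Thom maps and the chromatic filtration}\label{further}

The case $E=MU$ of Theorem~\ref{theorem} gives \cite[Theorem 3.8]{HS}, and in
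particular Yagita's theorem for $BP$. The lifting step in the proof is that of
\cite[Proposition 3.4]{HS}.

\begin{thm}
Let $T$ be a complex oriented ring spectrum and let $\Theta\colon T\to H\F$ be a
map of ring spectra. Then the inclusions
$\Theta_*T^{\rm even}(BG)\subset\Ch_T(G)\subset H^*(G)$ are $F$-isomorphisms.
\end{thm}

\begin{proof}
The morphisms of $\mathcal{A}^{(\infty)}(G)$ are conjugations. By (Q), the
bijection of Theorem~\ref{theorem} for $MU$ therefore factors through a
surjection onto $\var(H^*(G))$. So $\var(H^*(G))\to\var(\Ch_{MU}(G))$ is
bijective. A finite extension of finitely generated $\F$-algebras which is
bijective on varieties is an $F$-isomorphism \cite[Appendix B]{Quillen}. It now
suffices to show that $\Ch_{MU}(G)\subset\Theta_*T^{\rm even}(BG)$.

A map $BG\to\spa{MU}{2r}$ lands in one component $Y$. By
Theorem~\ref{wilson}(a), the integral homology of $Y$ is free and even. The
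Atiyah--Hirzebruch spectral sequence for $MU^*(Y)$ collapses, so every
homogeneous class in $H^*(Y)$ is a Thom image. Thus $\Ch_{MU}(G)$ lies in the
Thom image of $MU^{\rm even}(BG)$. The orientation of $T$ gives a map $MU\to T$
preserving units, and its composite with $\Theta$ is the Thom map because
$H^0(MU)=\F$.
\end{proof}

Our last result is proved in \cite[Theorem 6.1]{HS} for finite complexes, and
is left open there for $X=BG$. We follow that proof, adding the retraction
$\rho$ below.

\begin{thm}
If $X$ is a CW complex with finite skeleta, then
$\Ch_{E(n)}(X)\subset\Ch_{E(n+1)}(X)$ for all $n\ge1$.
\end{thm}

\begin{proof}
Let $f\colon X\to\spa{E(n)}{2r}$ and $c\in H^m(\spa{E(n)}{2r})$. On the
$m$-skeleton of $X$, the map $f$ factors through a stage
$\iota\colon\spa{\BPn{n}}{2s}\to\spa{E(n)}{2r}$ of the telescope, and we may
take $s\le0$. All later maps in the telescope split by
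Theorem~\ref{wilson}(c), so $\iota$ has a left homotopy inverse $\rho$. Then
$\iota\rho f$ and $f$ are homotopic on the $m$-skeleton, whence
$f^*(c)=(\rho f)^*(\iota^*c)$. By (c) again, $\spa{\BPn{n}}{2s}$ is a retract
of $\spa{\BPn{n+1}}{2s}$, which is a retract of $\spa{E(n+1)}{2s}$ by the same
telescope argument. So $f^*(c)$ is pulled back from $\spa{E(n+1)}{2s}$.
\end{proof}

\end{document}
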